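\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fr{{\mathfrak r}}
\def\fP{{\mathfrak P}}
\def\cO{{\mathcal O}}
\def\d{\delta}
\def\l{\lambda}
\def\pd{\partial}
\def\GK{\operatorname{GKdim}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}
\def\res{\operatorname{res}}

\begin{document}

\title[Regular algebras without normal elements]{Artin-Schelter regular algebras\\ without normal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
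This paper shows that an Artin-Schelter regular algebra need not have a non-scalar normal element, and that its ideals can be almost absent. For all $d\ge 4$ and $2\le g\le d$ we construct a noetherian Calabi-Yau Artin-Schelter regular domain of dimension $d$, minimally generated by $g$ elements of degree 1, all of whose proper quotients have Gelfand-Kirillov dimension at most 2. It has finitely many graded prime ideals, and its classical Krull dimension is 3 whatever the value of $d$. In dimension 4 we give an example with integer coefficients for each of the three possible Hilbert series. The algebras are Ore extensions of weighted polynomial rings. The main step is to determine every invariant subvariety of certain divergence-free weighted homogeneous vector fields.
\end{abstract}

\maketitle

\section{Introduction}

The base field is $\CC$, except in \S\ref{ssect.charp}. Graded algebras are connected. Ideals are two-sided, and are graded only when we say so.

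\subsection{}
Normal elements are the usual means of reducing a question about a regular algebra to one in lower dimension. Every regular algebra of dimension 1, 2 or 3 that is generated in degree 1 has a normal element of positive degree \cite{AS,ATV}, and such elements underlie the proof that these algebras are noetherian. They play the same role for the 4-dimensional algebras classified in \cite{LPWZ} and \cite{RZ}. See \cite{R} for a survey.

This paper concerns two questions. Does every regular algebra have a non-scalar normal element? More generally, how few ideals can a regular algebra have? We answer the first negatively in every dimension $\ge 4$ and for every number of generators from 2 up to the dimension. Our examples have no proper quotient of Gelfand-Kirillov dimension greater than 2. In geometric language, they are non-commutative projective spaces whose only proper closed subvarieties are finitely many lines and the point where they meet.

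\subsubsection{}
A graded algebra $A$ is {\sf Artin-Schelter regular}, or simply {\sf regular}, of dimension $d$ if it has global dimension $d$ and polynomial growth, and $\Ext^i_A(\CC,A)$ is one-dimensional for $i=d$ and zero otherwise. It is {\sf Calabi-Yau} if, in addition, $\Ext^d_{A^e}(A,A^e)\cong A$ as bimodules, up to a degree shift.

\subsubsection{}
An element $f\in A$ is {\sf normal} if $fA=Af$. A noetherian algebra $A$ is {\sf Cohen-Macaulay} if $\min\{i\mid \Ext^i_A(X,A)\neq0\}=\GK A-\GK X$ for all non-zero finitely generated modules $X$.

\subsection{Notation}\label{ssect.notn}
The following is fixed from now on.
\begin{enumerate}
\item $n\ge 3$, $d=n+1$, and $\l=(\l_1\le\cdots\le\l_r)$ is a partition of $n$.
\item $(a_1,\dots,a_n)=(1,2,\dots,\l_1,\;1,2,\dots,\l_2,\;\dots,\;1,2,\dots,\l_r)$ and $a_{n+1}=1$. Thus $a_1=1$, and $a_n$ is the largest of the $a_i$.
\item $s_i=(a_i+1)/a_{i+1}$, which is an integer, and
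$$
N=s_1\cdots s_n-1=\prod_{j=1}^r(\l_j+1)-1,\qquad \ell=1+\sum_{i=1}^n a_i,\qquad H=\sum_{i=1}^n\frac1{a_i}.
$$
\item $R=\CC[x_1,\dots,x_n]$ with $\deg x_i=a_i$, and $E=\sum_i a_ix_i\,\pd/\pd x_i$. The grading corresponds to the action $t\cdot z=(t^{a_i}z_i)$ of $\CC^\times$ on $\CC^n$. A {\sf cone} is a closed subvariety stable under this action.
\item $P\in\CC[x_1,\dots,x_{n-1}]$ is homogeneous of degree $a_n+1=s_n$, and is of one of two kinds:
\begin{itemize}
\item[(G)] the coefficients in $P$ of all the monomials of degree $s_n$ in $x_1,\dots,x_{n-1}$ are algebraically independent over $\QQ$;
\item[(C)] $n=3$ and $P=x_1^{s_3}$.
\end{itemize}
\item $\d$ is the derivation of $R$ given by
$$
\d(x_i)=x_{i+1}^{s_i}\quad(1\le i<n),\qquad \d(x_n)=P.
$$
It raises degrees by 1. We also view $\d$ and $E$ as vector fields on $\CC^n$.
\item $A=R[w;\d]$ is the Ore extension with $wf-fw=\d(f)$ for $f\in R$, and $\deg w=1$.
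\item $Z=\{z\in\CC^n-\{0\}\mid \d(z)=E(z)\}$. For $z\in Z$, $\fp_z\subset R$ is the ideal of the closure of $\CC^\times\cdot z$.
\end{enumerate}

\subsection{Results I}

\begin{theorem}[Proposition \ref{prop.reg}, Theorem \ref{thm.spec}, Corollary \ref{cor.normal}]
The algebra $A$ is a noetherian Calabi-Yau regular domain of dimension $d$, minimally generated by $r+1$ elements of degree 1. Moreover,
\begin{enumerate}
\item $\GK A/I\le 2$ for every non-zero proper ideal $I$;
\item $A$ has exactly $N+3$ graded prime ideals, and has classical Krull dimension 3;
\item the only normal elements of $A$ are the scalars, and its only reflexive ideals are $0$ and $A$.
\end{enumerate}
\end{theorem}

Since $r$ can be any integer between 1 and $n$, every number of generators from 2 to $d$ occurs. When $\l=(1,\dots,1)$, $A$ is Koszul with Hilbert series $(1-t)^{-d}$.

\subsection{Results II}
A regular domain of dimension 4, generated in degree 1, and of Gelfand-Kirillov dimension greater than 2, has 4, 3 or 2 generators, and that number determines its Hilbert series \cite[Prop.~1.4]{LPWZ}. Case (C) supplies an example of each kind.

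\begin{theorem}[Theorem \ref{thm.four}]
The algebras
\begin{align*}
&\CC\langle x,y,z,w\rangle\big/\big([x,y],\ [y,z],\ [z,x],\ [w,x]-y^2,\ [w,y]-z^2,\ [w,z]-x^2\big),\\
&\CC\langle x,y,w\rangle\big/\big([x,y],\ [w,x]-y^2,\ [y,[w,y]],\ [w,[w,y]]-x^3\big),\\
&\CC\langle x,w\rangle\big/\big([x,[w,x]],\ [w,[w,[w,x]]]-x^4\big)
\end{align*}
are noetherian Calabi-Yau regular domains of dimension 4 with no non-scalar normal elements. They have 10, 8 and 6 graded prime ideals, respectively.
\end{theorem}

\begin{theorem}[Proposition \ref{prop.charp}]
The reductions of these algebras modulo a prime $p$ are finite over their centers, but the least positive degree of a homogeneous normal element tends to infinity with $p$.
\end{theorem}

We do not decide whether a regular algebra of dimension $>1$ can be projectively simple in the sense of \cite{RRZ1}, that is, whether all its proper graded quotients can be finite dimensional.

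\subsection{Methods}
An ideal $J\subseteq R$ is {\sf stable} if $\d(J)\subseteq J$. All the results follow from the next one.

\begin{theorem}[Theorem \ref{thm.stable}]
The stable prime ideals of $R$ are $0$, the irrelevant ideal $R_+$, and the $N$ ideals $\fp_z$, $z\in Z$.
\end{theorem}

\subsubsection{Earlier work}
Theorems of this type begin with Jouanolou \cite{J}, who showed that the derivation in case (C) with $\l=(1,1,1)$ has no stable prime of height one. Invariant hypersurfaces of this and related monomial derivations are studied in \cite{MNS}. For general one-dimensional foliations on projective space, Lins Neto and Soares \cite{LNS} excluded invariant curves, and Coutinho and Pereira \cite{CP} excluded all proper invariant subvarieties of positive dimension. We take our strategy from these papers: let a monodromy group permute the singular points and their eigendirections, reduce to curves, and compare with a residue formula. Lemma \ref{lem.bott} is a case of Bott's vanishing theorem \cite{B}. The passage from stable ideals of $R$ to ideals of $R[w;\d]$ is classical \cite{GW}.

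The first algebra in Theorem 1.2 belongs to the family $S(2,3)$ in Pym's classification \cite{P}. That it has no non-scalar normal element follows by combining Jouanolou's theorem with Lemma \ref{lem.meet}, although we have not seen this recorded. In the same way, \cite{CP} can be used to produce Koszul examples in higher dimensions. However, fewer than $d$ generators require unequal weights, and the Calabi-Yau property requires $\d$ to have divergence zero, which imposes a linear relation on the eigenvalues at each singular point. The theorems of \cite{LNS,CP} cover neither situation, so we prove Theorem 1.4 from the beginning.

\section{Preliminaries}

\subsection{Ore extensions}

\begin{proposition}\label{prop.reg}
The algebra $A$ is a noetherian, Auslander regular, Cohen-Macaulay, Calabi-Yau regular domain of dimension $d$. Its Hilbert series is $(1-t)^{-1}\prod_i(1-t^{a_i})^{-1}$, and it is minimally generated by $r+1$ elements of degree 1.
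\end{proposition}

\begin{proof}
As an Ore extension of $R$, $A=\bigoplus_j Rw^j$ is a noetherian domain with the stated Hilbert series. An Ore extension, by a derivation, of a connected graded Auslander regular Cohen-Macaulay algebra is again Auslander regular and Cohen-Macaulay \cite[Lemma, p.~184]{LS}.

By \cite{LWW}, $R[w;\d]$ is twisted Calabi-Yau of dimension $n+1$, and its Nakayama automorphism fixes $R$ and moves $w$ by the divergence $\sum_i\pd\,\d(x_i)/\pd x_i$, up to sign. The divergence is zero because $\d(x_i)$ does not involve $x_i$. A connected graded twisted Calabi-Yau algebra of polynomial growth is regular of the same dimension \cite[Lem.~1.2]{RRZ2}.

Finally, $\dim A_1=r+1$, and if $a_{i+1}>1$, then $s_i=1$ and $x_{i+1}=[w,x_i]$.
\end{proof}

\begin{lemma}\label{lem.meet}
Let $T$ be a commutative domain containing $\QQ$ and $\d'$ a non-zero derivation of $T$. Every non-zero ideal of $T[w;\d']$ has non-zero intersection with $T$.
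\end{lemma}

\begin{proof}
Let $f=f_jw^j+\cdots+f_0$, $f_j\ne0$, be an element of the ideal with $j$ minimal, and choose $h\in T$ with $\d'(h)\ne0$. The ideal contains
\begin{equation}\label{eq.comm}
[f,h]=jf_j\d'(h)w^{j-1}+(\text{lower powers of }w).
\end{equation}
Hence $j=0$.
\end{proof}

\subsection{Invariant cones}
The minimal primes over a stable ideal are stable \cite{S}. A subvariety is {\sf invariant} if its ideal is stable or, equivalently, if the local flow of $\d$ preserves it. The singular locus of an invariant subvariety is therefore invariant.

In both cases (G) and (C) the coefficient of $x_1^{s_n}$ in $P$ is non-zero, so $\d$ vanishes only at the origin. If $z\ne0$ and $\d(z)=cE(z)$, then $c\ne0$ and $\d(t\cdot z)=tc\,E(t\cdot z)$. Consequently,
\begin{equation}\label{eq.radial}
\text{for $z\neq 0$, $\d(z)$ and $E(z)$ are linearly dependent}\iff z\in\CC^\times\cdot Z,
\end{equation}
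and distinct points of $Z$ lie in distinct orbits.

We write $M$ for the least common multiple of the $a_i$.

\begin{lemma}\label{lem.bott}
Every invariant cone of positive dimension meets $Z$.
\end{lemma}

\begin{proof}
We may assume that the cone $V$ is minimal. Then $V$ is irreducible and $V^\times=V-\{0\}$ is smooth, of dimension $m+1$ say. Suppose $V\cap Z=\varnothing$. By (\ref{eq.radial}), $\d$ and $E$ are everywhere independent vector fields on $V^\times$, so $m\ge1$. The quotient $X=V^\times/\CC^\times$ is a compact complex orbifold of dimension $m$.

Let $\varphi=\sum_i|x_i|^{2M/a_i}$. The $(1,0)$-form $\psi_0=\frac1M\pd\log\varphi$ is $\CC^\times$-invariant and $\psi_0(E)=1$. The form $\bar\pd\psi_0$ descends to $X$, where it is a non-zero multiple of the pull-back of the Fubini-Study form under the finite map $x\mapsto[x_i^{M/a_i}]$. Hence $\int_X(\bar\pd\psi_0)^m\ne0$.

The Hermitian metric $\sum_i\varphi^{-a_i/M}|dx_i|^2$ is $\CC^\times$-invariant. Let $E'$ be the component of $E$ orthogonal to $\d$, and put $\psi=\langle\,\cdot\,,E'\rangle/|E'|^2$. This is an invariant $(1,0)$-form on $V^\times$ with $\psi(E)=1$ and $\psi(\d)=0$. Since $E$ and $\d$ are holomorphic, contraction with either of them kills $\bar\pd\psi$. A form of type $(m,m)$ on an $(m+1)$-dimensional manifold that is killed by two independent vectors of type $(1,0)$ is zero, so $(\bar\pd\psi)^m=0$.

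The form $\psi-\psi_0$ is invariant and vanishes on the orbits, so it descends to $X$. Thus, on $X$,
$$
(\bar\pd\psi)^m-(\bar\pd\psi_0)^m=d\Big((\psi-\psi_0)\wedge\sum_{i+j=m-1}(\bar\pd\psi)^i\wedge(\bar\pd\psi_0)^j\Big),
$$
where $d$ agrees with $\bar\pd$ because the form in parentheses has type $(m,m-1)$. This contradicts Stokes' theorem.
\end{proof}

\section{Exponents}

\subsection{The set $Z$}\label{ssect.Z}
Define $e_n=1$ and $e_i=s_ie_{i+1}$. The equations $z_{i+1}^{s_i}=a_iz_i$, $i<n$, say that $z=z(t)$, where
$$
z(t)=(\kappa_1t^{e_1},\dots,\kappa_nt^{e_n})
$$
for certain positive rational numbers $\kappa_i$ with $\kappa_n=1$. Therefore $Z$ is in bijection with the non-zero roots of
$$
f(t):=t^{-1}P(z(t))-a_n,
$$
and all coordinates of a point of $Z$ are non-zero.

Because $e_i/a_i=(1+1/a_i)\,e_{i+1}/a_{i+1}$, the ratios $e_i/a_i$ are strictly decreasing. Thus each monomial of $P$, evaluated at $z(t)$, has $t$-degree greater than 1 and at most $s_ne_1=N+1$, and only $x_1^{s_n}$ attains the upper bound. It follows that $f$ is a polynomial of degree $N$ with $f(0)=-a_n$.

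\subsection{Linearization}
Fix $z\in Z$. The vector field $\eta=\d-E$ vanishes at $z$. In the coordinates $\xi_i=x_i/z_i-1$, its linear part is
$$
\eta(\xi_i)\equiv a_i(s_i\xi_{i+1}-\xi_i)\quad(i<n),\qquad \eta(\xi_n)\equiv\sum_{j<n}\gamma_j\xi_j-a_n\xi_n,
$$
where $\gamma_j=z_jz_n^{-1}(\pd P/\pd x_j)(z)$. Euler's identity gives $\sum_{j<n}a_j\gamma_j=a_n(a_n+1)$. Put
$$
\pi_j(\rho)=\prod_{i<j}\frac{\rho+a_i}{a_is_i}\qquad(1\le j\le n),
$$
so that $\pi_j(1)=a_j$. An eigenvector with eigenvalue $\rho$ is a multiple of $(\pi_1(\rho),\dots,\pi_n(\rho))$, and the characteristic polynomial $\chi_z$ is a non-zero rational multiple of
\begin{equation}\label{eq.chi}
(\rho+a_n)\pi_n(\rho)-\sum_{j<n}\gamma_j\pi_j(\rho)
=(\rho+a_n)\pi_n(\rho)-a_n(a_n+1)-\sum_{j=2}^{n-1}\gamma_j\big(\pi_j(\rho)-a_j\big).
\end{equation}
In particular, $E(z)=(a_1,\dots,a_n)$ is an eigenvector with eigenvalue 1. Write
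$$
\chi_z(\rho)=(\rho-1)q_z(\rho).
$$
We call the $n-1$ roots of $q_z$ the {\sf exponents} at $z$. Taking the trace shows that their sum is $-\ell$.

When $P=x_1^{s_n}$, for any $n$, we have $\gamma_1=a_ns_n$ and $\gamma_j=0$ for $j>1$, so
\begin{equation}\label{eq.cyclic}
\chi_z(\rho)=\prod_{i=1}^n(\rho+a_i)-\prod_{i=1}^na_is_i.
\end{equation}

\subsection{}
A {\sf symmetry} is a ring automorphism of $R$ that commutes with $\d$, maps $\CC$ onto itself, and sends each $x_i$ to a scalar multiple of itself. It need not be $\CC$-linear. The symmetries form a group that acts on $Z$, and on the set of pairs consisting of a point of $Z$ and an exponent at that point.

\begin{proposition}\label{prop.exp}
In each of the cases {\rm(G)} and {\rm(C)}:
\begin{enumerate}
\item $|Z|=N$;
\item the exponents at each $z\in Z$ are linearly independent over $\QQ$, and none equals 1;
\item the symmetries act transitively on $Z$, and those fixing $z$ induce every permutation of the exponents at $z$;
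\item if the number
$$
\Sigma:=-\sum_{z\in Z}\ \sum_{q_z(\rho)=0}\frac1\rho
$$
is rational, then $\Sigma=N-H$.
\end{enumerate}
\end{proposition}

\begin{proof}
First suppose that $P=x_1^{s_n}$, with $n$ arbitrary. Then $f=\kappa_1^{s_n}t^N-a_n$ has $N$ distinct roots. By (\ref{eq.cyclic}), $\chi_z(0)=-N\prod a_i\neq 0$ and $\chi_z'(0)=H\prod a_i$. Therefore $q_z'(0)/q_z(0)=1-H/N$, and
\begin{equation}\label{eq.sum}
\Sigma=\sum_{z\in Z}\frac{q_z'(0)}{q_z(0)}=N-H\qquad\text{when }P=x_1^{s_n}.
\end{equation}

{\it Case {\rm(C)}.} We have just proved (1) and (4). For $\l=(1,1,1)$, $(1,2)$ and $(3)$, respectively, (\ref{eq.cyclic}) gives
$$
q_z=\rho^2+4\rho+7,\qquad\rho^2+5\rho+10,\qquad\rho^2+7\rho+18.
$$
The roots are complex conjugates with non-zero real and imaginary parts, which proves (2). If $\zeta^N=1$, then $x_i\mapsto\zeta^{e_i}x_i$ is a symmetry, and these symmetries act transitively on $Z$. Since $f$ has a real root, complex conjugation fixes a point of $Z$, and it interchanges the two exponents there. This proves (3).

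{\it Case {\rm(G)}.} Let $F$ be the field generated over $\QQ$ by the coefficients of $P$. Every element of $\Aut(\CC/F)$, acting on coefficients, is a symmetry. Let $c_1$ be the coefficient of $x_1^{s_n}$ in $P$. For $2\le j\le n-1$, let $c_j$ be the coefficient of $x_jx_1^{s_n-a_j}$.

By \S\ref{ssect.Z}, $f=c_1\kappa_1^{s_n}t^N+f_1$, where $f_1$ does not involve $c_1$ and is not divisible by $t$. By Gauss's lemma, $f$ is irreducible over $F$. Hence $|Z|=N$ and $\Aut(\CC/F)$ acts transitively on $Z$.

Fix a root $t$ of $f$, and let $z=z(t)$. The equation $f(t)=0$ expresses $c_1$ in terms of $t$ and the other coefficients. So $t$ and the coefficients other than $c_1$ generate $F(t)$, and they are algebraically independent. Let $F_1$ be the field generated by $t$ and the coefficients other than $c_1,\dots,c_{n-1}$. For $2\le j\le n-1$ we have $\gamma_j\in F_1^\times c_j+F_1$. Therefore $F(t)=F_1(\gamma_2,\dots,\gamma_{n-1})$, and these $\gamma_j$ are algebraically independent over $F_1$.

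The polynomial $(\pi_j(\rho)-a_j)/(\rho-1)$ has degree exactly $j-2$. Hence, by (\ref{eq.chi}),
$$
q_z=\rho^{n-1}+\ell\rho^{n-2}+b_{n-3}\rho^{n-3}+\cdots+b_0,
$$
where $(b_0,\dots,b_{n-3})$ is obtained from $(\gamma_2,\dots,\gamma_{n-1})$ by an invertible affine transformation over $\QQ$. Thus any $n-2$ of the exponents are algebraically independent over $F_1$, and the remaining one is determined by the fact that the sum is $-\ell$. Every permutation of the exponents therefore defines an automorphism of the splitting field of $q_z$ over $F(t)$, and this extends to $\CC$. This proves (3). In a $\QQ$-linear relation among the exponents all coefficients must be equal, and hence zero because $\ell\neq0$. Also, each exponent is transcendental. This proves (2).

The coefficients of $q_{z(t)}$ are polynomials over $\QQ$ in $t$ and the coefficients of $P$. Hence $\Sigma=\sum_{f(t)=0}q'_{z(t)}(0)/q_{z(t)}(0)$ is a rational function, over $\QQ$, of the coefficients of $P$. It is regular wherever $c_1\ne0$ and $q_{z(t)}(0)\ne0$ at all roots of $f$, and in particular at $P=x_1^{s_n}$. If it takes a rational value at a point with algebraically independent coordinates, then it is constant. So (4) follows from (\ref{eq.sum}).
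\end{proof}

\section{Stable ideals}

\subsection{Axes}
Let $u_i=x_i/x_1^{a_i}$ and $B=\CC[u_2,\dots,u_n]$, so that $R[x_1^{-1}]=B[x_1^{\pm1}]$. The operator $D=x_1^{-1}\d$ restricts to a derivation of $B$. A stable prime that contains $x_1$ contains $x_2,\dots,x_n$ too. So the graded stable primes $\fp\ne R_+$ correspond bijectively to the $D$-stable primes $\fq$ of $B$, and $\dim B/\fq=\dim R/\fp-1$.

Each $z\in Z$ determines a point of $\operatorname{Spec}B$. Let $\cO_z$ be the completed local ring there, with maximal ideal $\mathfrak m$, and let $\rho_1,\dots,\rho_{n-1}$ be the exponents at $z$. Since $E$ kills $B$, $D$ agrees with $x_1^{-1}\eta$ on $B$. The tangent space to $\operatorname{Spec}B$ at $z$ is $\CC^n/\CC E(z)$. Hence $D$ preserves $\mathfrak m$ and acts on $\mathfrak m/\mathfrak m^2$ with eigenvalues $\rho_i/z_1$.

\begin{lemma}\label{lem.linear}
There are elements $y_1,\dots,y_{n-1}$, unique up to scalars, such that $\cO_z=\CC[[y_1,\dots,y_{n-1}]]$ and $D(y_i)=(\rho_i/z_1)y_i$. Every $D$-stable ideal of $\cO_z$ is generated by monomials in the $y_i$.
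\end{lemma}

\begin{proof}
The eigenvalues of $D$ on $\cO_z/\mathfrak m^j$ are the numbers $\sum_i\nu_i\rho_i/z_1$ with $\nu_i\ge0$ and $\sum\nu_i<j$. They are distinct by Proposition \ref{prop.exp}(2). So $D$ is diagonalizable on $\cO_z/\mathfrak m^j$ with one-dimensional eigenspaces, and passing to the limit gives the $y_i$. The image of a stable ideal in $\cO_z/\mathfrak m^j$ is spanned by eigenvectors, that is, by monomials. Since ideals of $\cO_z$ are closed, the last assertion follows.
\end{proof}

For $J\subseteq\{1,\dots,n-1\}$, let $Y_J$ be the prime ideal of $\cO_z$ generated by the $y_i$ with $i\notin J$. We call the formal curves defined by the ideals $Y_{\{i\}}$ the {\sf axes} at $z$. There are $(n-1)N$ axes in all. By uniqueness of the $y_i$, the symmetries permute the axes as they permute the exponents, and therefore do so transitively.

The axis with exponent $\rho$ is tangent to the image of $(\pi_1(\rho),\dots,\pi_n(\rho))$. On this vector $d\log u_2$ takes the value $\pi_2(\rho)-a_2=(\rho-1)/s_1\ne0$. Thus
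\begin{equation}\label{eq.nonconst}
u_2\text{ is non-constant on every axis.}
\end{equation}

\subsection{Reduction to curves}

\begin{lemma}\label{lem.curve}
If $B$ has a non-zero $D$-stable prime $\fq$ with $\dim B/\fq\ge1$, then it has one with $\dim B/\fq=1$.
\end{lemma}

\begin{proof}
Choose $\fq$ so that $m=\dim B/\fq\ge1$ is minimal, and suppose $m\ge2$. Note that $m\le n-2$. By Lemma \ref{lem.bott}, the variety of $\fq$ passes through some $z\in Z$. The completion of a local ring of a variety is equidimensional. So, by Lemma \ref{lem.linear}, the minimal primes over $\fq\cO_z$ are of the form $Y_J$ with $|J|=m$. Fix one of them.

By Proposition \ref{prop.exp}(3), there is a symmetry $\sigma$ that fixes $z$ and sends $Y_J$ to $Y_{J'}$, where $|J\cap J'|=m-1$. Let $\fr=B\cap Y_{J\cap J'}$. This is a $D$-stable prime containing $\fq$ and $\sigma(\fq)$, and $\dim B/\fr\ge m-1\ge1$. By minimality, $\fr=\fq=\sigma(\fq)$. Hence $Y_J$ and $Y_{J'}$ are both minimal over $\fq\cO_z$, and $\cO_z/\fq\cO_z$ is not regular at $Y_{J\cap J'}$. But this prime lies in the generic formal fiber of $B/\fq$, which is regular because $B/\fq$ is excellent \cite[\S32]{M}. This is a contradiction.
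\end{proof}

\subsection{A residue formula}
Let $\fq$ be a $D$-stable prime with $\dim B/\fq=1$, and let $L$ be the field of fractions of $B/\fq$. By Lemmas \ref{lem.bott} and \ref{lem.linear}, the curve defined by $\fq$ passes through a point of $Z$, and each of its branches at such a point is an axis. In particular, $D$ induces a non-zero derivation of $L$. We call the places of $L$ that correspond to these branches {\sf axial}. We write $b(\fq)$ for their number, and $\rho_c$ for the exponent belonging to an axial place $c$.

For each place $c$ of $L$, with normalized valuation $v_c$, define
$$
\mu_c=\max\big\{0,\,-v_c(u_2)/a_2,\,\dots,\,-v_c(u_n)/a_n\big\},\qquad \deg\fq=\sum_c\mu_c\in\QQ.
$$
If $h\in R$ is homogeneous of degree $j$, then $v_c(h/x_1^j)\ge-j\mu_c$. At an axial place, $\mu_c=0$.

\begin{lemma}\label{lem.res}
With this notation,
\begin{enumerate}
\item $\deg\fq=-\sum_{c\ \mathrm{axial}}1/\rho_c$;
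\item $(a_2+2)\deg\fq\ge b(\fq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\omega$ be the differential of $L/\CC$ with $\omega(D)=1$, and put
$$
\theta=\frac{\d(x_1)}{x_1^2}\,\omega.
$$
By the residue theorem, it suffices to show that $\res_c\theta=1/\rho_c$ if $c$ is axial, and that $\res_c\theta=\mu_c$ otherwise.

Let $c$ be axial, centered at $z$. There is a formal parameter $y$ at $c$ with $D(y)=(\rho_c/z_1)y$, so $\omega=z_1\,dy/(\rho_cy)$. The function $\d(x_1)/x_1^2$ takes the value $1/z_1$ at $c$. Hence $\res_c\theta=1/\rho_c$.

Now suppose that $c$ is not axial. Embed $L$ in $\CC((\tau))$, where $\tau^M$ is a local parameter at $c$. Define
$$
x_1(\tau)=\tau^{M\mu_c},\qquad x_i(\tau)=u_i\,x_1(\tau)^{a_i}\quad(i\ge2).
$$
By the definition of $\mu_c$, $x(\tau)\in\CC[[\tau]]^n$ and $x(0)\ne0$. If $x(0)$ were in $\CC^\times\cdot Z$, then $c$ would be axial. So $\d$ and $E$ are independent at $x(0)$, by (\ref{eq.radial}).

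Write $D=h\,d/d\tau$ with $0\ne h\in\CC((\tau))$, and put $\alpha=x_1(\tau)h$. Define $\beta\in\CC((\tau))$ by $\d(x_1)(x(\tau))=\alpha x_1'(\tau)+\beta x_1(\tau)$. Applying $\d$ to $x_i=u_ix_1^{a_i}$ gives
$$
\d(x(\tau))=\alpha\,x'(\tau)+\beta\,E(x(\tau)).
$$
Thus $x'=\alpha^{-1}\d-(\beta/\alpha)E$ along $x(\tau)$. Some $2\times2$ minor of the pair $(\d,E)$ is a unit in $\CC[[\tau]]$, so $\beta/\alpha\in\CC[[\tau]]$ by Cramer's rule. Since $\omega=x_1\,d\tau/\alpha$,
$$
\theta=\frac{x_1'(\tau)}{x_1(\tau)}\,d\tau+\frac\beta\alpha\,d\tau.
$$
The residue with respect to $\tau$ is $M\mu_c$, so $\res_c\theta=\mu_c$.

(2) By (\ref{eq.nonconst}), $u_2$ is non-constant in $L$, so $D(u_2)\ne0$ in $L$. Since
$$
D(u_2)=\frac{x_1\d(x_2)-a_2x_2\d(x_1)}{x_1^{a_2+2}},
$$
we have $v_c(D(u_2))\ge-(a_2+2)\mu_c$ for all $c$. At an axial place, $v_c(D(u_2))\ge1$ because $D$ vanishes at the points of $Z$. Now use $\sum_cv_c(D(u_2))=0$.
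\end{proof}

\subsection{}

\begin{theorem}\label{thm.stable}
The stable prime ideals of $R$ are $0$, $R_+$, and the $N$ ideals $\fp_z$, $z\in Z$.
\end{theorem}

\begin{proof}
These ideals are stable. We first show that every non-zero graded stable prime $\fp$ has $\dim R/\fp\le1$.

Suppose not. By Lemma \ref{lem.curve}, $B$ has a $D$-stable prime that defines a curve. Every such curve contains an axis, and an axis lies on at most one such curve. Hence there are finitely many of them, say $\fq_1,\dots,\fq_k$. The symmetries permute the $\fq_j$ and act transitively on the axes, so each axis lies on exactly one of these curves. Therefore $\sum_jb(\fq_j)=(n-1)N$ and, by Lemma \ref{lem.res}(1), $\sum_j\deg\fq_j=\Sigma$. In particular $\Sigma$ is rational, so $\Sigma=N-H$ by Proposition \ref{prop.exp}(4). Lemma \ref{lem.res}(2) now gives
\begin{equation}\label{eq.ineq}
(a_2+2)(N-H)\ge(n-1)N.
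\end{equation}
Since $H>0$, this forces $a_2+2>n-1$. But $a_2\le2$, so either $n=3$, or $n=4$ and $\l_1\ge2$. The following table shows that (\ref{eq.ineq}) fails in these five cases too.
$$
\begin{array}{c|ccc|cc}
\l&a_2&N&H&(a_2+2)(N-H)&(n-1)N\\ \hline
(1,1,1)&1&7&3&12&14\\
(1,2)&1&5&5/2&15/2&10\\
(3)&2&3&11/6&14/3&6\\
(2,2)&2&8&3&20&24\\
(4)&2&4&25/12&23/3&12
\end{array}
$$
This proves the claim. By Lemma \ref{lem.bott}, the non-zero graded stable primes are therefore $R_+$ and the $\fp_z$.

Now let $\fp$ be any non-zero stable prime. The top-degree components of its elements span a non-zero graded stable ideal whose quotient has the same dimension as $R/\fp$. The minimal primes over that ideal are graded and stable, so $\dim R/\fp\le1$. If $\dim R/\fp=0$, then $\fp$ corresponds to a zero of $\d$, so $\fp=R_+$. If $\dim R/\fp=1$, let $\fp^*$ be the ideal generated by the homogeneous elements of $\fp$. It is a graded stable prime with $\dim R/\fp^*\le2<n$. Hence $\fp^*\ne0$, so $\dim R/\fp^*\le1$ and $\fp=\fp^*$.
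\end{proof}

\section{The ideals of $A$}

If $J\subseteq R$ is a stable ideal, then $JA$ is an ideal of $A$ and $A/JA=(R/J)[w;\d]$. For $z\in Z$, the map $x_i\mapsto z_ix^{a_i}$ identifies $R/\fp_z$ with $\CC[x]$, and $\d$ with $x^2\,d/dx$. Hence $A/\fp_zA$ is the Jordan plane $\CC\langle x,w\rangle/(wx-xw-x^2)$. Also, $A/R_+A=\CC[w]$.

\begin{theorem}\label{thm.spec}
Adopt the notation in \S\ref{ssect.notn}.
\begin{enumerate}
\item The prime ideals of $A$ are
$$
0,\qquad\fp_zA\ \ (z\in Z),\qquad R_+A,\qquad R_+A+(w-c)A\ \ (c\in\CC).
$$
Exactly $N+3$ of them are graded, and the classical Krull dimension of $A$ is 3.
\item $\GK A/I\le2$ for every non-zero proper ideal $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The quotient by each listed ideal is a domain. Conversely, let $\fP$ be prime. The ideal $J=\fP\cap R$ is stable, and so are the minimal primes $\fp_1,\dots,\fp_k$ over it. Some product of the ideals $\fp_iA$ lies in $JA\subseteq\fP$. Hence some $\fp_i$ lies in $\fP$, and $J=\fp_i$.

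By Theorem \ref{thm.stable}, $J$ is $0$, $\fp_z$ or $R_+$. In the first two cases $\d$ is non-zero on $R/J$, so $\fP=JA$ by Lemma \ref{lem.meet}. In the last case $\fP$ corresponds to a prime of $\CC[w]$. The remaining assertions can be read from the list.

(2) By Lemma \ref{lem.meet}, $J=I\cap R$ is a non-zero stable ideal, so $\dim R/J\le1$ by Theorem \ref{thm.stable}. The image of $R_{\le j}$ in $R/J$ therefore has dimension $O(j)$. Since $A/JA=\bigoplus_i(R/J)w^i$, the image of $A_{\le j}$ in $A/I$ has dimension $O(j^2)$.
\end{proof}

\begin{corollary}\label{cor.normal}
The only normal elements of $A$ are the scalars. The only ideals of $A$ that are reflexive as left, or right, modules are $0$ and $A$. The center of the division ring of fractions of $A$ is $\CC$.
\end{corollary}

\begin{proof}
Let $I$ be a non-zero ideal. Since $A$ is Cohen-Macaulay and $\GK A/I\le2\le d-2$, we have $\Ext^i_A(A/I,A)=0$ for $i=0,1$. So restriction gives an isomorphism $A\to\Hom_A(I,A)$, on either side. Thus the reflexive hull of $I$ is $A$, which proves the second statement.

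If $f\ne0$ is normal, then $fA\cong A$ is a reflexive ideal. Hence $f$ is a unit, and therefore a scalar. If $h$ is central in the division ring of fractions, then $I=\{a\in A\mid ha\in A\}$ is a non-zero ideal, and $h\in\Hom_A(I,A)=A$. So $h$ is a normal element of $A$, and is a scalar.
\end{proof}

\begin{example}
Take $\l=(1,\dots,1)$. The relations $[x_i,x_j]=0$ and $[w,x_i]=\d(x_i)$ are quadratic, and the ordered monomials form a basis, so $A$ is Koszul with Hilbert series $(1-t)^{-d}$. It has $2^{d-1}+2$ graded primes.

At the other extreme, take $\l=(n)$. Then $A$ is generated by $x_1$ and $w$, its Hilbert series is $(1-t)^{-1}\prod_{i=1}^{d-1}(1-t^i)^{-1}$, and it has $d+2$ graded primes.
\end{example}

\section{Regular algebras of dimension 4}

\subsection{}
In this section we are in case (C).

\begin{theorem}\label{thm.four}
The three algebras displayed in Theorem 1.2 are noetherian Calabi-Yau regular domains of dimension 4 with no non-scalar normal elements. They have 10, 8 and 6 graded prime ideals, respectively.
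\end{theorem}

\begin{proof}
We identify them with $A$ for $\l=(1,1,1)$, $(1,2)$ and $(3)$, for which $N=7$, $5$ and $3$. The result then follows from Proposition \ref{prop.reg}, Theorem \ref{thm.spec} and Corollary \ref{cor.normal}. The first identification is immediate.

For $\l=(1,2)$, write $(x,y,z)=(x_1,x_2,x_3)$. Then $\d(x)=y^2$, $\d(y)=z$ and $\d(z)=x^3$. After substituting $z=[w,y]$, the defining relations of $A$ become the four displayed ones together with $[x,z]=0$. The last of these follows by applying $[w,-]$ to $[x,y]=0$.

For $\l=(3)$, $\d(x)=y$, $\d(y)=z$ and $\d(z)=x^4$. After substituting $y=[w,x]$ and $z=[w,y]$, the defining relations of $A$ become the two displayed ones together with $[x,z]=[y,z]=0$. These follow by applying $[w,-]$ once, and then again, to $[x,y]=0$.
\end{proof}

\subsection{Reduction modulo $p$}\label{ssect.charp}
In case (C), $\d$ has integer coefficients. For a prime $p$, let $R_p$ and $A_p=R_p[w;\d]$ be defined by the same formulas over $\overline{\FF}_p$. The proof of Proposition \ref{prop.reg} shows that $A_p$ is a noetherian Calabi-Yau regular domain of dimension 4.

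\begin{proposition}\label{prop.charp}
Each $A_p$ is a finite module over its center. Given $b\geq 1$, for all but finitely many $p$ the algebra $A_p$ has no non-zero homogeneous normal element with degree between 1 and $b$.
\end{proposition}

\begin{proof}
The subring $T\subseteq R_p$ of $p$-th powers is central in $A_p$. The maps $\d^{p^i}$ are derivations, and the derivations of $R_p$ form a noetherian $T$-module. Hence $\d^{p^m}=\sum_{i<m}t_i\d^{p^i}$ for some $m$ and some $t_i\in T$. The element $h=w^{p^m}-\sum_{i<m}t_iw^{p^i}$ is central, and $A_p$ is finite over $T[h]$.

Suppose $p>b$, and let $f\neq0$ be a homogeneous normal element of degree between 1 and $b$. Let $j$ be its degree in $w$, so $j<p$. Every non-zero element of the ideal $fA_p$ has $w$-degree at least $j$. Applying (\ref{eq.comm}) to $[f,x_1]$ shows that $j=0$, so $f\in R_p$. Then $\d(f)=[w,f]\in fA_p\cap R_p=fR_p$, so $\d(f)=gf$ for some $g\in R_p$ of degree 1.

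Fix the degree of $f$, and normalize one chosen coefficient of $f$ to be 1. There are finitely many such choices. For each, $\d(f)=gf$ is a system of polynomial equations over $\ZZ$ in the coefficients of $f$ and $g$. It has no complex solution, because a solution would give a non-scalar normal element of $A$. By the Nullstellensatz, the equations generate an ideal containing a non-zero integer. Hence they have a solution over $\overline{\FF}_p$ for only finitely many $p$.
\end{proof}

\end{document}
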